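# A short construction of the Bose gas Hamiltonian with contact interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferretti and Teta constructed a self-adjoint, semibounded Hamiltonian for $N\ge3$ bosons in $\mathbb R^3$ with regularized contact interactions. We give a short proof of their theorem. It rests on one positivity lemma for a kernel on $\mathbb R^3\times\mathbb R^3$, proved by a power series and an algebraic identity. The lemma treats the three-body and four-body singularities together, and it gives both the lower bound and the operator domain. It also slightly improves the constants.

## 1. The theorem

### The model

We use the normalizations of [1]. Fix $N\ge3$, $\alpha_0\in\mathbb R$, $\gamma,b>0$, and a real measurable function $\theta$ with $|\theta(r)-1|\le r/b$ for almost every $r>0$. The spaces of states and of charges are
$$\mathscr H=L^2_{\rm sym}(\mathbb R^{3N}),\qquad \mathscr C=L^2(\mathbb R^3)\otimes L^2_{\rm sym}(\mathbb R^{3(N-2)}).$$
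Write $\mathscr H^m$ and $\mathscr C^m$ for their intersections with the Sobolev space $H^m$. Let $H_0=-\Delta$, $R_\lambda=(H_0+\lambda)^{-1}$ for $\lambda>0$, and $\omega=4\pi N(N-1)$. Fourier transforms are unitary.

For a pair $\nu=\{i,j\}$ let $\Pi_\nu=\{x_i=x_j\}$, and let $\Pi$ be the union of these planes. We single out the pair $\{1,2\}$ and write $\sum'$ for the sum over all other pairs. On $\Pi_{12}$ we use coordinates $(z,x_3,\dots,x_N)$, where $x_1=x_2=z$, with dual variables $(k_0,k_3,\dots,k_N)$. On this plane put
$$\rho_\nu=|x_i-x_j|,\qquad \alpha=\alpha_0+\frac\gamma2{\sum}'\,\frac{\theta(\rho_\nu)}{\rho_\nu}.$$
For $r\in\mathbb R^3$ let
$$(\tau_r\psi)(z,x_3,\dots,x_N)=\psi(z+\tfrac r2,z-\tfrac r2,x_3,\dots,x_N).$$
Thus $\tau=\tau_0$ is the trace on $\Pi_{12}$.

For $\xi\in\mathscr C$ and $k\in\mathbb R^{3N}$ put $\hat\xi_\nu(k)=\hat\xi(k_i+k_j,(k_l)_{l\notin\nu})$. Define
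$$
\begin{aligned}
\widehat{G^\lambda_\nu\xi}(k)&=\sqrt{\frac8\pi}\,\frac{\hat\xi_\nu(k)}{|k|^2+\lambda},\qquad G^\lambda=\sum_\nu G^\lambda_\nu,\\
\widehat{D\xi}&=\Big(\frac{k_0^2}4+\frac12\sum_{l\ge3}k_l^2+\frac\lambda2\Big)^{1/2}\hat\xi,\\
\widehat{K_\nu\xi}(k_0,k_3,\dots,k_N)&=\frac1{\pi^2}\int_{\mathbb R^3}\frac{\hat\xi_\nu(k)}{|k|^2+\lambda}\,d\ell\qquad(\nu\ne\{1,2\}).
\end{aligned}
$$
In every integral over $\ell$ we set $k_1=k_0/2+\ell$ and $k_2=k_0/2-\ell$.

The charge form is
$$\Phi^\lambda[\xi]=\omega\,\Big\langle\xi,\Big(D-{\sum}'K_\nu+\alpha\Big)\xi\Big\rangle,\qquad \xi\in\mathscr C^{1/2}.$$
Each term is read as an integral, and Section 3 shows that these integrals converge absolutely. The $2(N-2)$ pairs sharing one index with $\{1,2\}$ give the term $\Phi^\lambda_{\rm off;1}$ of [1]. The $(N-2)(N-3)/2$ pairs disjoint from it give $\Phi^\lambda_{\rm off;0}$.

The energy form is defined on vectors $\psi=w+G^\lambda\xi$, with $w\in\mathscr H^1$ and $\xi\in\mathscr C^{1/2}$, by
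$$Q[\psi]=\|\nabla w\|^2+\lambda\|w\|^2-\lambda\|\psi\|^2+\Phi^\lambda[\xi].$$
Finally, with $t_+=\max(t,0)$, put
$$S=\frac{4(N-2)}{\sqrt3}+\frac{(N-2)(N-3)}2,\qquad \delta=S\Big(1-\frac\gamma2\Big)_+,\qquad \beta=\frac{(N+1)(N-2)\gamma}{4b}-\alpha_0 .$$

**Theorem.** *Assume $\gamma>2-\sqrt2/S$, that is, $\sqrt2\,\delta<1$. Put $\lambda_*=2\beta_+^2/(1-\delta^2)$.*

**(a)** *For every $\lambda>0$ the form $\Phi^\lambda$ is closed, and*
$$\Phi^\lambda[\xi]\ge\omega\Big(\sqrt{(1-\delta^2)\lambda/2}-\beta\Big)\|\xi\|^2 .$$
*Its self-adjoint operator is $\Gamma^\lambda=\omega(D-\sum'K_\nu+\alpha)$, with domain exactly $\mathscr C^1$.*

**(b)** *The form $Q$ is well defined, independent of $\lambda$, closed, and bounded below by $-\lambda_*$.*

**(c)** *For every $\lambda>0$, the self-adjoint operator $H\ge-\lambda_*$ associated with $Q$ is given by*
$$\operatorname{dom}H=\{w+G^\lambda\xi:\ w\in\mathscr H^2,\ \xi\in\mathscr C^1,\ \Gamma^\lambda\xi=\omega\,\tau w\},$$
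$$H(w+G^\lambda\xi)=H_0w-\lambda G^\lambda\xi .$$
*For $\lambda>\lambda_*$ and $f\in\mathscr H$,*
$$(H+\lambda)^{-1}f=R_\lambda f+G^\lambda\xi,$$
*where $\xi$ is the unique solution of $\Gamma^\lambda\xi=\omega\,\tau R_\lambda f$.*

**(d)** *The operator $H$ extends the restriction of $H_0$ to $\mathscr H\cap H^2_0(\mathbb R^{3N}\setminus\Pi)$. Every $\psi=w+G^\lambda\xi\in\operatorname{dom}H$ satisfies*
$$\lim_{r\to0}\Big\|\tau_r\psi-\frac{\xi}{|r|}-\alpha\xi\Big\|_{L^2}=0,$$
*and, by symmetry, the same boundary condition at every $\Pi_\nu$.*

### Previous results

The regularization goes back to Minlos and Faddeev [6]. A special case with $\gamma=2$ was constructed through Dirichlet forms by Albeverio, Høegh-Krohn and Streit [7]. For $N=3$, Basti, Cacciapuoti, Finco and Teta [4] constructed the Hamiltonian for $\gamma>4/3-\sqrt3/\pi$. That threshold is sharp [3], and for $N=3$ it is better than ours.

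For general $N$, the best result I know is that of Ferretti and Teta [1, Proposition 2.1 and Theorem 2.2]. In our notation their constants are
$$\gamma_c=2-\frac4{\pi S},\qquad \Lambda_N=\frac\pi2\,\delta,\qquad \lambda_0=\frac{2\beta_+^2}{1-\Lambda_N^2}.$$
They state (a)–(d) for $\gamma>\gamma_c$ and bounded $\theta$, with $\Lambda_N$ and $\lambda_0$ in place of $\delta$ and $\lambda_*$. Since $4/\pi<\sqrt2$ and $\delta\le\Lambda_N$, the theorem above contains theirs. Their later account [2] shortens the passage from $\Gamma^\lambda$ to $H$, but takes the analysis of $\Gamma^\lambda$ from [1].

### What is new

The proof in [1] converts the diagonal term and both off-diagonal terms to position space, using the Green function of $\mathbb R^{3N}$. It extracts their negative Coulomb parts and applies a sharp fractional Hardy inequality. Further estimates, made separately for the two kinds of pairs, give boundedness on $H^{1/2}$ and on $H^1$. We replace all of this by one Schur test and the positivity statement of Lemma 2.

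Lemma 2 also supplies a step missing from [1]. The proof of Proposition 4.1 there bounds $\Gamma^\lambda$ from $H^1$ to $L^2$, which gives $\mathscr C^1\subset\operatorname{dom}\Gamma^\lambda$. The reverse inclusion is needed for (d) and does not follow from that bound. In related models it can fail; see [5, Section 2.2]. We prove equality.

Two ideas come from the work of Moser and Seiringer on fermions [5, Theorem 2 and Lemma 2]. One is to find the domain through the anticommutator with the diagonal term. The other is to test positivity by a Gaussian representation after multiplying the kernel by $p^2+q^2$. For the Coulomb kernel alone, inequalities of this type go back to Lieb [8]. The new point is that the method applies to the combination $gW+hM-\varepsilon K$ below, in which the attractive term is absorbed. Section 4 is the standard passage from charges to states, as in [1, 9], and is included in full.

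Besides basic Fourier analysis and operator theory, we use only the inequalities of Hardy and Kato in $\mathbb R^3$ [10]:
$$\int\frac{|f|^2}{|x|^2}\,dx\le C\int p^2|\hat f|^2\,dp,\qquad \int\frac{|f|^2}{|x|}\,dx\le C\int|p|\,|\hat f|^2\,dp. \tag{1}$$
The value of $C$ plays no role.

## 2. Two lemmas in three dimensions

Fix $0\le c\le\frac12$ and $\mu>0$. Put
$$s=\sqrt{1-c^2},\qquad E(p)=\sqrt{s^2p^2+\mu}.$$
Let $W,M,K$ be the integral operators on $\mathbb R^3$ whose kernels are $(2\pi^2)^{-1}$ times
$$\frac1{|p-q|^2},\qquad \frac1{p^2+q^2},\qquad \frac1{p^2+q^2+2c\,p\cdot q+\mu},$$
respectively. The operator $W$ is multiplication by $1/|x|$, written in momentum space.

**Lemma 1.** *We have*
$$\|Mu\|\le\sqrt2\,\big\||p|u\big\|,\qquad |\langle v,Mu\rangle|\le\frac12\int|p|\,\big(|u|^2+|v|^2\big)\,dp .$$
*The same bounds hold for $K$ and $W$ with other absolute constants.*

*Proof.* In polar coordinates,
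$$\big(M|\cdot|^{-a}\big)(p)=m_a|p|^{1-a},\qquad m_a=\frac2\pi\int_0^\infty\frac{t^{2-a}}{1+t^2}\,dt .$$
Here $m_2=1$ and $m_{3/2}=m_{5/2}=\sqrt2$. By Cauchy–Schwarz with $a=5/2$,
$$|Mu(p)|^2\le\sqrt2\,|p|^{-3/2}\,M\big(|\cdot|^{5/2}|u|^2\big)(p).$$
Integrating in $p$ and using $a=3/2$ gives the first bound. The second follows from $a=2$ and
$$2|v(p)u(q)|\le \frac{p^2}{q^2}|v(p)|^2+\frac{q^2}{p^2}|u(q)|^2 .$$
For $K$ use $0\le K(p,q)\le2M(p,q)$. For $W$ use (1). ∎

**Lemma 2.** *Let $g\ge\frac12$, $h=(1-g)_+$ and $\varepsilon=\pm1$. Put $T=gW+hM-\varepsilon K$. Whenever $Eu\in L^2$,*
$$\langle u,Tu\rangle\ge0\qquad\text{and}\qquad \operatorname{Re}\langle Eu,Tu\rangle\ge0 .$$

*Proof.* By Lemma 1 and density, it suffices to consider bounded $u$ with compact support. For a locally integrable kernel $F$, write $F\succeq0$ if $\iint\overline{u(p)}F(p,q)u(q)\,dp\,dq\ge0$ for all such $u$. Put
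$$X=p^2+q^2,\qquad Y=2p\cdot q,\qquad Z=E(p)+E(q).$$
The kernels $F\succeq0$ form a convex cone that contains $1$. The cone is preserved by multiplication by $f(p)f(q)$ for any real continuous $f$. It is therefore preserved by multiplication by each of
$$e^{-tX},\qquad Y=2\sum_{j=1}^3p_jq_j,\qquad \frac1Z=\int_0^\infty e^{-tE(p)}e^{-tE(q)}\,dt .$$

For real $a$ and $\kappa$ consider
$$
\begin{aligned}
F_{a,\kappa}&=\frac g{X-Y}+\frac aX-\frac\kappa{X+cY+\mu}\\
&=\int_0^\infty e^{-tX}\Big[\big(g+a-\kappa e^{-t\mu}\big)+\sum_{n\ge1}\big(g-\kappa(-c)^ne^{-t\mu}\big)\frac{(tY)^n}{n!}\Big]dt .
\end{aligned}
$$
With absolute values taken termwise, the last expression is at most a constant times
$$(X-|Y|)^{-1}\le|p-q|^{-2}+|p+q|^{-2}.$$
This is locally integrable, so we may integrate against $\overline{u(p)}u(q)$ term by term. Since $c\le\frac12\le g$, all coefficients in the bracket are nonnegative when $|\kappa|\le\min(1,g+a)$. In particular,
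$$F:=F_{h,\varepsilon}\succeq0,\qquad F_{h,0}\succeq0,\qquad F_{0,-c\varepsilon}\succeq0 .$$
The kernel of $T$ is $F/(2\pi^2)$, so the first inequality follows.

For the second, divide $X+\mu$ by each of the three denominators in $F$. This gives
$$(X+\mu)F=(g+h-\varepsilon)+\mu\,F_{h,0}+Y\,F_{0,-c\varepsilon}\succeq0 .$$
Since
$$Z^2=s^2(X+\mu)+(2-s^2)\mu+2E(p)E(q),$$
we get $Z^2F\succeq0$. Multiplying by $1/Z$ gives $ZF\succeq0$. The quadratic form of $ZF$ is $4\pi^2\operatorname{Re}\langle Eu,Tu\rangle$. ∎

## 3. The charge operator: proof of (a)

Put $g=\gamma/2$ and $h=(1-g)_+$, so that $\delta=hS$. Since $S\ge4/\sqrt3>\sqrt2$, the hypothesis gives $g>\frac12$. Write
$$D-{\sum}'K_\nu+\alpha=D+V+B,$$
where
$$V={\sum}'\Big(\frac g{\rho_\nu}-K_\nu\Big),\qquad B=\alpha_0+g{\sum}'\,\frac{\theta(\rho_\nu)-1}{\rho_\nu}.$$
There are $(N+1)(N-2)/2$ terms in $\sum'$. Hence $B$ is bounded and $B\ge-\beta$.

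### Reduction to Section 2

Each summand of $V$ becomes a three-dimensional operator after a change of variables with Jacobian one. By the symmetry of $\xi$ and the substitution $\ell\mapsto-\ell$, there are only two cases. In each, $u(p)$ denotes $\hat\xi$ as a function of $p$, with the other variables fixed.

*Case $\nu=\{1,3\}$.* Put $k_0=\frac23P-p$ and $k_3=\frac13P+p$. In the integral defining $K_\nu$ substitute $k_2=\frac13P+q$, so that $k_1=\frac13P-p-q$. Then $\hat\xi_\nu(k)=u(q)$. Set
$$c=\tfrac12,\qquad 2\mu=\tfrac13P^2+\sum_{l\ge4}k_l^2+\lambda,\qquad J=1 .$$

*Case $\nu=\{3,4\}$.* Put $k_3=\frac12P+p$, $k_4=\frac12P-p$ and $q=\ell$. Then $\hat\xi_\nu(k)=(Ju)(q)$, where $J$ exchanges the variables $k_0$ and $P$. Set
$$c=0,\qquad 2\mu=\tfrac12(k_0^2+P^2)+\sum_{l\ge5}k_l^2+\lambda .$$

In both cases, expanding the squares gives
$$|k|^2+\lambda=2(p^2+q^2+2c\,p\cdot q+\mu),\qquad D=E(p).$$
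The variable $p$ is conjugate to $x_3-z$ in the first case and to $x_3-x_4$ in the second. So $1/\rho_\nu$ acts as $W$, and $K_\nu$ acts as $JK$.

The map $J$ is a unitary involution of $L^2(\mathbb R^{3(N-1)})$ that leaves $p$ and $\mu$ unchanged. It therefore commutes with $E,W,M,K$. On its eigenspace $J=\varepsilon$,
$$\frac g{\rho_\nu}-K_\nu=T-hM. \tag{2}$$
Also, since $\mu\ge\lambda/2$,
$$s|p|\le D_0:=(D^2-\lambda/2)^{1/2}\le D. \tag{3}$$
We have $s=\sqrt3/2$ in the first case and $s=1$ in the second. Thus $\sum's^{-1}=S$.

### The estimates

Integrate Lemma 1 over the remaining variables. It shows that $K_\nu$ and $1/\rho_\nu$ are bounded from $\mathscr C^1$ to $L^2$. It also shows that their forms are absolutely convergent and continuous on $\mathscr C^{1/2}$. These forms are hermitian because the kernels are real and symmetric. Permuting $x_3,\dots,x_N$ permutes the summands of $V\xi$. So $V$ is a symmetric operator in $\mathscr C$ with domain $\mathscr C^1$.

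In (2), apply Lemma 2 to $T$ and Lemma 1 to $M$. Then use (3) and sum over $\nu$. For $\xi\in\mathscr C^1$ this gives
$$\langle\xi,V\xi\rangle\ge-\delta\,\langle\xi,D_0\xi\rangle, \tag{4}$$
$$\operatorname{Re}\langle D\xi,V\xi\rangle\ge-\sqrt2\,\delta\,\|D\xi\|^2. \tag{5}$$

Inequality (4) extends to $\mathscr C^{1/2}$ by continuity. Hence
$$\langle\xi,(D-\delta D_0-\beta)\xi\rangle\le\omega^{-1}\Phi^\lambda[\xi]\le C_\lambda\langle\xi,D\xi\rangle .$$
Since $D-\delta D_0\ge(1-\delta)D$, the form is closed on $\mathscr C^{1/2}$. The stated lower bound follows from Cauchy–Schwarz in $\mathbb R^2$:
$$\delta D_0+\sqrt{1-\delta^2}\,\sqrt{\lambda/2}\le(D_0^2+\lambda/2)^{1/2}=D .$$

By (5), the bounded operator $L=1+VD^{-1}$ on $\mathscr C$ satisfies
$$\operatorname{Re}L\ge1-\sqrt2\,\delta>0 .$$
So both $L$ and $L^*$ are bounded below, and $L$ is invertible. The symmetric operator $D+V=LD$ thus maps $\mathscr C^1$ onto $\mathscr C$, and is therefore self-adjoint. As $B$ is bounded, $\omega(D+V+B)$ is also self-adjoint on $\mathscr C^1$. The operator of $\Phi^\lambda$ is a self-adjoint extension of it, so the two coincide. This proves (a). ∎

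## 4. The Hamiltonian: proof of (b)–(d)

### The potential and its boundary values

In momentum space,
$$\widehat{\tau_r\psi}=(2\pi)^{-3/2}\int e^{ir\cdot\ell}\,\hat\psi\,d\ell. \tag{6}$$
If $\int|\hat\psi|\,d\ell\in L^2$, then $r\mapsto\tau_r\psi$ is continuous into $L^2$, by dominated convergence. This applies in two cases.

- It applies to $\psi\in H^2$, by Cauchy–Schwarz and $\int(1+\ell^2)^{-2}d\ell<\infty$. The same estimate shows that $\tau:H^2\to L^2$ is bounded.
- It applies to $\psi=G^\lambda_\nu\xi$ when $\nu\ne\{1,2\}$ and $\xi\in\mathscr C^1$, by the bound on $K_\nu$ used with $|\hat\xi|$ in place of $\hat\xi$. Here $\tau\psi=K_\nu\xi$.

For the remaining pair, $|k|^2+\lambda=2(\ell^2+D^2)$, and the Fourier transform of the Yukawa potential gives
$$\tau_rG^\lambda_{12}\xi=|r|^{-1}e^{-|r|D}\xi .$$
For $\xi\in\mathscr C^1=\operatorname{dom}D$ we have $|r|^{-1}(e^{-|r|D}-1)\xi\to-D\xi$. Consequently, for all $w\in\mathscr H^2$ and $\xi\in\mathscr C^1$,
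$$\tau_r(w+G^\lambda\xi)-\frac\xi{|r|}-\alpha\xi\ \longrightarrow\ \tau w-\omega^{-1}\Gamma^\lambda\xi\qquad\text{in }L^2\text{ as }r\to0. \tag{7}$$

Each $G^\lambda_\nu$ is bounded on $L^2$, since $\int(2\ell^2+\lambda)^{-2}d\ell<\infty$. By Plancherel and (6),
$$\langle G^\lambda_\nu\xi,(-\Delta+\lambda)\varphi\rangle=8\pi\langle\xi,\varphi|_{\Pi_\nu}\rangle,\qquad \varphi\in H^2(\mathbb R^{3N}). \tag{8}$$
Summing (8) over $\nu$ for symmetric $\varphi$ gives the first identity below. The second is immediate from the definition of $G^\lambda$:
$$(G^\lambda)^*=\omega\,\tau R_\lambda,\qquad G^\lambda-G^{\lambda'}=(\lambda'-\lambda)R_\lambda G^{\lambda'}. \tag{9}$$

### The form is well defined

We must show that $G^\lambda\xi\in H^1$ forces $\xi=0$. Take $f\in C_c^\infty(\Pi_{12})$ supported away from the other planes, and $\chi\in C_c^\infty(\mathbb R^3)$ with $\chi(0)=1$. Put
$$\varphi_n=\chi\big(n(x_1-x_2)\big)\,f\big(\tfrac{x_1+x_2}2,x_3,\dots,x_N\big).$$
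Then $\|\varphi_n\|_{H^1}^2=O(1/n)$. For large $n$, the function $\varphi_n$ vanishes near the other planes, so (8) gives
$$\langle G^\lambda\xi,(-\Delta+\lambda)\varphi_n\rangle=8\pi\langle\xi,f\rangle .$$
If $G^\lambda\xi\in H^1$, the left side tends to zero. Such $f$ are dense in $L^2$, so $\xi=0$. Hence the decomposition $\psi=w+G^\lambda\xi$ is unique.

### Independence of $\lambda$

Let $f=G^\lambda\xi$ and $f'=G^{\lambda'}\xi$. By (9),
$$f-f'\in\mathscr H^2,\qquad H_0(f-f')=\lambda'f'-\lambda f .$$
So neither $\operatorname{dom}Q$ nor the charge of a vector depends on $\lambda$.

For $\xi\in\mathscr C^1$, apply (7) to both sides of $G^\lambda\xi=(f-f')+G^{\lambda'}\xi$. Together with (9), this gives
$$(\Gamma^{\lambda'}-\Gamma^\lambda)\xi=\omega\,\tau(f-f')=(\lambda'-\lambda)(G^\lambda)^*f' .$$
By continuity, for every $\xi\in\mathscr C^{1/2}$,
$$\Phi^{\lambda'}[\xi]-\Phi^\lambda[\xi]=(\lambda'-\lambda)\operatorname{Re}\langle f,f'\rangle. \tag{10}$$
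If $\psi=w+f=w'+f'$, then $w'-w=f-f'$, and so
$$
\begin{aligned}
\|\nabla w'\|^2-\|\nabla w\|^2&=\operatorname{Re}\langle2\psi-f-f',\ \lambda'f'-\lambda f\rangle\\
&=\lambda'\big(\|\psi\|^2-\|w'\|^2\big)-\lambda\big(\|\psi\|^2-\|w\|^2\big)-(\lambda'-\lambda)\operatorname{Re}\langle f,f'\rangle .
\end{aligned}
$$
Adding (10) shows that $Q[\psi]$ has the same value for $\lambda$ and $\lambda'$.

### Closedness and the lower bound

Let $\lambda>\lambda_*$. By (a), $\Phi^\lambda$ is closed and has a strictly positive lower bound. Hence
$$Q[\psi]+\lambda\|\psi\|^2=\big(\|\nabla w\|^2+\lambda\|w\|^2\big)+\Phi^\lambda[\xi]$$
is the square of a complete norm on $\mathscr H^1\oplus\mathscr C^{1/2}$. It dominates a positive multiple of $\|\psi\|^2$, because $G^\lambda$ is bounded. Thus $Q$ is closed and $Q\ge-\lambda$. It is densely defined, since its domain contains $\mathscr H^1$. Letting $\lambda\downarrow\lambda_*$ proves (b).

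### The operator and its boundary condition

Fix any $\lambda>0$, and let $\psi=w+G^\lambda\xi\in\operatorname{dom}Q$ and $f\in\mathscr H$. By the representation theorem for closed forms, $\psi\in\operatorname{dom}H$ and $(H+\lambda)\psi=f$ hold exactly when
$$\langle\nabla v,\nabla w\rangle+\lambda\langle v,w\rangle+\Phi^\lambda[\eta,\xi]=\langle v,f\rangle+\langle\eta,(G^\lambda)^*f\rangle$$
for all $v\in\mathscr H^1$ and $\eta\in\mathscr C^{1/2}$. The vectors $v$ and $\eta$ vary independently. By (a) and (9), the condition is therefore equivalent to
$$w=R_\lambda f,\qquad \xi\in\mathscr C^1,\qquad \Gamma^\lambda\xi=\omega\,\tau R_\lambda f .$$
This gives the stated domain, and the action
$$H\psi=f-\lambda\psi=H_0w-\lambda G^\lambda\xi .$$
For $\lambda>\lambda_*$ the operator $\Gamma^\lambda$ is invertible by (a), and the same equivalence gives the resolvent formula. This proves (c).

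If $w\in\mathscr H\cap H_0^2(\mathbb R^{3N}\setminus\Pi)$, then $\tau w=0$. Taking $\xi=0$ in (c) gives $w\in\operatorname{dom}H$ and $Hw=H_0w$. Finally, for $\psi\in\operatorname{dom}H$ the limit in (7) vanishes by (c). This proves (d) and completes the proof of the theorem. ∎

## References

1. D. Ferretti, A. Teta, *Hamiltonian for a Bose gas with contact interactions*, arXiv:2403.12594.
2. D. Ferretti, A. Teta, *Hamiltonians for quantum systems with contact interactions*, arXiv:2407.06876.
3. D. Ferretti, A. Teta, *Some remarks on the regularized Hamiltonian for three bosons with contact interactions*, arXiv:2207.00313.
4. G. Basti, C. Cacciapuoti, D. Finco, A. Teta, *Three-body Hamiltonian with regularized zero-range interactions in dimension three*, arXiv:2107.07188.
5. T. Moser, R. Seiringer, *Stability of a fermionic $N+1$ particle system with point interactions*, Commun. Math. Phys. 356 (2017), 329–355; arXiv:1609.08342.
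6. R. A. Minlos, L. D. Faddeev, *On the point interaction for a three-particle system in quantum mechanics*, Soviet Phys. Dokl. 6 (1962), 1072–1074.
7. S. Albeverio, R. Høegh-Krohn, L. Streit, *Energy forms, Hamiltonians, and distorted Brownian paths*, J. Math. Phys. 18 (1977), 907–917.
8. E. H. Lieb, *Bound on the maximum negative ionization of atoms and molecules*, Phys. Rev. A 29 (1984), 3018–3028.
9. G. Dell'Antonio, R. Figari, A. Teta, *Hamiltonians for systems of $N$ particles interacting through point interactions*, Ann. Inst. H. Poincaré Phys. Théor. 60 (1994), 253–290.
10. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976, Chapters V and VI.
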